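\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{ass}{Assumption}
\renewcommand{\theass}{\Roman{ass}}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\e}{\mathrm e}
\newcommand{\I}{\mathrm i}
\newcommand{\rd}{\mathrm d}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dom}{\mathcal D}
\newcommand{\eps}{\varepsilon}
\newcommand{\lm}{\lambda}
\newcommand{\cf}{\emph{cf.}}
\newcommand{\ie}{\emph{i.e.}}

\title[Incompleteness of root functions]{Incompleteness of root functions of Schr\"odinger operators with complex potentials on $\R^d$}
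\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $T=-\Delta+Q$ in $L^2(\R^d)$, where $0\le\arg Q\le\omega$ and $\re Q(x)\ge|x|^\beta$. The root functions of $T$ are known to be complete if $\omega p<\pi$, where $p=d/2+d/\beta$. We prove that this criterion is optimal up to an absolute constant factor, for all $d$ and $\beta$: there is $C_*$ such that, whenever $\omega p\ge C_*$, completeness fails for some smooth, polynomially bounded $Q$. If $\omega d\ge 2C_*$, it fails for potentials growing faster than any prescribed function. Thus no narrow sector and no growth condition guarantees completeness in all dimensions. The potentials are built from a long folded waveguide which, in one symmetry class, amplifies waves in one direction only.
\end{abstract}

\maketitle

\section{Introduction}

The eigenvalues of a non-selfadjoint operator describe it only if its \emph{root functions}, \ie~its eigenfunctions and associated functions, span a dense subspace. For Schr\"odinger operators $T=-\Delta+Q$ on $\R^d$ with complex potentials unbounded at infinity, B\"ogli, Siegl and Tretter \cite{BST} proved that domain truncation finds all eigenvalues and no spurious ones. Whether the root functions of $T$ are complete is much less understood. The general results, \cf~\cite{AH}, \cite[Rem.~2.6]{BST} and \cite{GS}, rest on one abstract criterion of Keldysh--Lidskii type. If $0\le\arg Q\le\omega$ and $\re Q(x)\ge|x|^\beta$, it gives completeness for
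\begin{equation}\label{eq.known}
\omega p<\pi,\qquad p:=\frac d2+\frac d\beta .
\end{equation}
For $d=1$ and $\beta\ge2$ this covers every sectorial potential, and hence sums of such potentials have complete root functions in every dimension. By contrast, \eqref{eq.known} never admits $\omega\ge2\pi/d$, however fast $Q$ grows. One might therefore suspect that the dependence on $d$ is an artefact of the method.

This paper shows that it is not. There is an absolute constant $C_*$ such that completeness fails for some smooth $Q$ as soon as $\omega p\ge C_*$, \cf~Theorem~\ref{thm.main}. So the critical angle is comparable to $1/p$, uniformly in $d$ and $\beta$. If $\omega d\ge2C_*$, the potential may grow faster than any given function. For these operators domain truncation is spectrally exact and every Dirichlet truncation has complete root functions, but completeness is lost in the limit. The heat equation $\partial_tu=\Delta u-Qu$ then has non-zero solutions that decay faster than every exponential.

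Earlier work on the limits of \eqref{eq.known} is mainly one-dimensional. For $Q(x)=cx^\beta$ on the half-line, $\beta<2$, completeness persists beyond the abstract angle \cite{SS,Tu}. The known obstruction is analyticity in a half-plane, as for the complex Airy operator. It makes the spectrum empty, but for sectorial potentials it requires slow growth, \cf~Lemma~\ref{lem.low}. We know of no earlier example of incompleteness, in any dimension, for a sectorial potential with at least quadratic growth. Agranovich and Markus \cite{AM} gave examples of incompleteness for elliptic operators that are far from selfadjoint, whereas here the principal part is the Laplacian. Superexponential decay is known for equations whose coefficients depend on the evolution variable \cite{Me,KLP}; ours do not.

The main obstacle is that $T$ is complex symmetric, so a potential transmits waves equally well in both directions. The construction has two ingredients.
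\begin{enumerate}[\upshape I.]
\item \emph{One-way amplification.} We write $\R^d=\R^{d-4}\times\C^2$ and keep $Q$ invariant under $w\mapsto\e^{\I\alpha}w$, $w\in\C^2$. Complex conjugation does not preserve the class of functions that transform like $w_1$, and on this class the symmetry is lost. A weak twisted coupling of two modes then amplifies waves in one direction only.
\item \emph{Folding.} A waveguide with this property is folded so that its length at energy $\lm$ is about $\lm^q$ wavelengths, with $q\ge p/6$. This yields holomorphic pseudomodes with error $\exp(-c|z|^q)$ in a narrow sector, and these are incompatible with completeness.
\end{enumerate}
One-way amplification is the effect behind the Hatano--Nelson model \cite{HN,OKSS}, and direction-dependent phase matching is used in optical isolators \cite{YF}. Exponentially accurate pseudomodes go back to work such as \cite{Da}. The one-sided mechanism is related to Hamburger's operator, whose root vectors are complete while those of its adjoint are not \cite{Ha}. Our estimates use Kondrat'ev's weighted spaces on cylinders \cite{Ko} and Grushin problems, \cf~\cite{SZ}.

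Section~\ref{sec.op} states the results. Section~\ref{sec.wg} analyses the straight waveguide, and Section~\ref{sec.pot} folds it and defines $Q$. The pseudomodes are constructed in Section~\ref{sec.pm}. In Section~\ref{sec.inc} we glue them and prove the main theorem.

Norms and scalar products are those of $L^2$, and the latter are linear in the first argument. We write $\langle x\rangle:=(1+|x|^2)^{1/2}$. A constant is \emph{absolute} if it depends on no parameter, in particular not on $d$. We fix a smooth function $\chi_0:[0,\infty)\to[0,1]$ with $\chi_0=1$ on $[0,2]$ and $\chi_0=0$ on $[3,\infty)$.

\section{Schr\"odinger operators with sectorial potentials on $\R^d$}\label{sec.op}

\begin{ass}\label{ass.Q}
Let $\omega\in(0,\pi/2)$. The potential $Q\in C^\infty(\R^d,\C)$ satisfies
\[
0\le\arg Q\le\omega,\qquad \re Q\ge1,\qquad \re Q(x)\to\infty\ \text{ as } |x|\to\infty .
\]
\end{ass}

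The form $\|\nabla f\|^2+\int Q|f|^2$ then defines an $m$-sectorial operator $T$ with compact resolvent, \cf~\cite[Prop.~2.2]{BST}. Complex conjugation maps the root functions of $T$ onto those of $T^*$, so the two systems are complete or incomplete together.

If $\re Q(x)\ge|x|^\beta$, then $T^{-1}$ belongs to the Schatten class $\mathcal S_r$ for every $r>p$, \cf~\cite{AH,GS}. An injective operator in $\mathcal S_r$ whose numerical range lies in an angle of opening $\pi/r$ has complete root vectors, \cf~\cite[Thm.~1.4]{AH}. This gives \eqref{eq.known}. Our main result is a converse.

\begin{theorem}\label{thm.main}
There is an absolute constant $C_*$ such that the following hold for all $d\in\N$ and $\omega\in(0,\pi/2)$.
\begin{enumerate}[\upshape i)]
\item Let $\beta>0$ and $\omega(d/2+d/\beta)\ge C_*$. Then there is a polynomially bounded $Q$ satisfying Assumption~\ref{ass.Q} and $\re Q(x)\ge|x|^\beta$ such that the root functions of $T$ are not complete in $L^2(\R^d)$.
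\item Let $\omega d/2\ge C_*$ and let $V:[0,\infty)\to[0,\infty)$ be any non-decreasing function. Then there is $Q$ satisfying Assumption~\ref{ass.Q} and $\re Q(x)\ge V(|x|)$ such that the root functions of $T$ are not complete in $L^2(\R^d)$.
\end{enumerate}
\end{theorem}

\begin{cor}
Let $T$ be as in Theorem~{\rm\ref{thm.main}}. Then
\begin{enumerate}[\upshape i)]
\item the closed span of its root functions has infinite codimension;
\item there is $f\ne0$ with $\e^{Ct}\|\e^{-tT}f\|\to0$ as $t\to\infty$, for every $C>0$;
\item the Dirichlet truncations of $T$ to balls of radius $n\to\infty$ are spectrally exact, and each of them has complete root functions.
\end{enumerate}
\end{cor}

\begin{proof}
The orthogonal complement $\mathcal N\neq\{0\}$ of the root functions of $T^*$ is invariant under $T^{-1}$ and $\e^{-tT}$, and all Riesz projections of $T$ vanish on it. So $T^{-1}|_{\mathcal N}$ is compact, injective and has no eigenvalue, which gives i). The holomorphic semigroup $\e^{-tT}|_{\mathcal N}$ has a generator with empty spectrum, so its growth bound is $-\infty$. This gives ii). Claim iii) follows from \cite[Thm.~5.1]{BST} and from Keldysh's theorem \cite[Ch.~V]{GK}, since each truncation is a bounded perturbation of a Dirichlet Laplacian.
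\end{proof}

For very slow growth the standard argument of complex translation suffices. We use it only for $d\le5$.

\begin{lemma}\label{lem.low}
If $0<\pi\beta\le\omega$, there is a polynomially bounded $Q$ satisfying Assumption~\ref{ass.Q} and $\re Q(x)\ge|x|^\beta$ such that $\sigma(T)=\emptyset$.
\end{lemma}

\begin{proof}
Write $x=(x_1,x')$. For $\re\alpha>-1$ and a large constant $C$, put
\[
Q_\alpha(x):=C\big(\e^{\I\pi\beta/2}(1+\alpha-\I x_1)^\beta+\langle x'\rangle^\beta\big),\qquad Q:=Q_0 .
\]
The operators $-\Delta+Q_\alpha$ form a holomorphic family of type (B) with compact resolvents, and those with $\alpha\in\I\R$ are unitarily equivalent. By \cite[Thm.~VII.1.10]{Ka}, an eigenvalue for $\alpha=0$ is an eigenvalue for all $\alpha$. This is impossible because $\inf\re Q_\alpha\to\infty$ as $\alpha\to+\infty$.
\end{proof}

\section{A waveguide with one-way amplification}\label{sec.wg}

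A function of $w=(w_1,w_2)\in\C^2$, and possibly of further variables, has \emph{charge one} if $f(\e^{\I\alpha}w)=\e^{\I\alpha}f(w)$ for all $\alpha\in\R$. In Sections \ref{sec.wg} and \ref{sec.pm}, all operators are restricted to such functions.

\subsection{The dispersion relation}
In $L^2(\C^2)$, consider the commuting operators
\[
h:=-\Delta_w+\tfrac94|w_1|^2+9|w_2|^2,\qquad J:=-\I\,\partial/\partial(\arg w_1).
\]
The eigenvalues of $h$ are $3(1+|m_1|+2n_1)+6(1+|m_2|+2n_2)$, where $n_j\in\N_0$, $m_j\in\mathbb Z$, $m_1+m_2=1$, and $m_1$ is the eigenvalue of $J$. The lowest two are $12$ and $15$; both are simple, and all others are at least $18$. The two normalized eigenfunctions $\phi_j$, $j=1,2$, are positive multiples of $w_j\exp(-\frac34|w_1|^2-\frac32|w_2|^2)$, and $J\phi_1=\phi_1$, $J\phi_2=0$. Let
\[
v(w):=c_0\,\frac{\re(w_1\overline{w_2})}{1+|w|^2},
\]
with $c_0>0$ chosen so that $\langle v\phi_1,\phi_2\rangle=1$. Note that $\langle v\phi_j,\phi_j\rangle=0$. For $\kappa>0$ and $k\in\C$, set
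\[
A(k):=h+(k-J)^2+\I\kappa v .
\]

\begin{lemma}\label{lem.disp}
There are absolute constants $\kappa_0,c_1,\delta\in(0,1)$ and $\zeta_*\in\C$ such that the disc $\mathbb D:=\{|\zeta-\zeta_*|\le\delta\}$ lies in $\{\re\zeta<0,\ 4/5<\im\zeta<1\}$ and the following hold for $0<\kappa\le\kappa_0$.
\begin{enumerate}[\upshape i)]
\item If $\re z\le17$ and $\im z\ge4\kappa/5$, then $A(k)-z$ is invertible for all $k$ in the strip $0\le\im k\le\kappa/8$, with at most one exception $k(z)$. If it exists, $\im k(z)\le\kappa/10$.
\item For $z\in Z:=16+\kappa\mathbb D$, the point $k(z)$ exists and is holomorphic in $z$, with
\[
|k(z)-1|\le3,\qquad \mu(z):=\im k(z)\ge c_1\kappa .
\]
There $(A(k)-z)^{-1}$ has a simple pole with residue $\langle\,\cdot\,,\widetilde\psi\rangle\psi$, and $\langle\psi,\phi_1\rangle\langle\phi_1,\widetilde\psi\rangle\ne0$.
\item If $z\in Z$, $\nu>0$ and $k(z-\nu)$ exists, then $\im k(z-\nu)\le\mu(z)-c_1\nu$.
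\end{enumerate}
\end{lemma}

\begin{proof}
For $|\im k|<1/2$ and $\re z<35/2$, the compression of $A(k)-z$ to $\{\phi_1,\phi_2\}^\perp$ has real part at least $1/4$. Hence $A(k)-z$ is invertible if and only if its Schur complement is. The latter is the holomorphic matrix function
\[
M(k,z)=\begin{pmatrix}d_1&\I\kappa\\ \I\kappa&d_2\end{pmatrix}+O(\kappa^2),\qquad d_1:=12+(k-1)^2-z,\quad d_2:=15+k^2-z,
\]
with an absolute constant in the remainder.

Let $k,z$ be as in i), with $\kappa$ small. If $|\re d_1|\le1/2$, then $|\re k-1|\le2.37$, and so $\im d_1\le(4.74/8-4/5)\kappa\le-\kappa/5$. The same argument applies to $d_2$, so $|d_1|,|d_2|\ge\kappa/5$ in all cases. If $\det M=0$, it follows that $d_1,d_2=O(\kappa)$. Since $d_2-d_1=2(k+1)$, we then have
\[
k=-1+\kappa\xi,\qquad z=16+\kappa\zeta,\qquad |\xi|,|\zeta|\le R,
\]
with an absolute constant $R\ge2$. In these variables,
\[
\kappa^{-2}\det M\to(4\xi+\zeta)(2\xi+\zeta)+1,\qquad\kappa\to0,
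\]
locally uniformly in $\C^2$. For $\im\zeta>0$ the limit has the simple zeros
\[
\xi_\pm(\zeta)=\tfrac18\big(-3\zeta\pm\I\sqrt{8-\zeta^2}\big),\qquad\re\sqrt{8-\zeta^2}>0 .
\]
Write $\zeta=\sqrt8\sin\varphi$ with $|\re\varphi|<\pi/2$ and $\im\varphi>0$. The derivative of $\im\xi_+$ with respect to $\re\zeta$ is $-\frac18\re\tan\varphi$, which has the sign of $-\re\zeta$. So $\im\xi_+$ is largest on the imaginary axis, where
\[
\im\xi_+(\I\eta)=\tfrac18\big(\sqrt{8+\eta^2}-3\eta\big).
\]
This is less than $0.07$ for $\eta\ge4/5$ and positive for $\eta=9/10$. Moreover, $\im\xi_-\le-3/10$ for $\im\zeta\ge4/5$. Choose $\mathbb D$ near $9\I/10$, in the left half-plane, so that $\im\xi_+>0$ on $\mathbb D$.

By Rouch\'e's theorem, for small $\kappa$ the relevant zeros of $\det M$ are simple and lie on two holomorphic branches. These converge to $\xi_\pm$ in $C^1$ on $\{|\zeta|\le R,\ \im\zeta\ge4/5\}$. This gives i) and the bounds in ii). It also gives iii), since on the convex part of that set where $\re\zeta\le\re\zeta_*+\delta$, the derivative above has an absolute positive lower bound. Finally, $M^{-1}$ has a simple pole with residue of rank one. The upper left entry of this residue is a non-zero multiple of $d_2+O(\kappa^2)\ne0$. The Schur complement formula yields the rest of ii).
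\end{proof}

\subsection{Weighted estimates}
Let $D\ge2$, $0<\kappa\le\kappa_0$, and put
\[
\eps:=\min\{\kappa,1/D\},\qquad\nu_0:=(D-1)\eps<1 .
\]
In the variables $t\in\R$ and $X=(y,w)\in\R^{D-1}\times\C^2$, the straight waveguide is
\begin{equation}\label{eq.L}
\begin{aligned}
L&:=-\partial_t^2-\Delta_X+U-\nu_0,\\
U(t,X)&:=\eps^2|y|^2+\tfrac94|w_1|^2+9|w_2|^2+\I\kappa\,v(\e^{-\I t}w_1,w_2).
\end{aligned}
\end{equation}
Let $\phi_0(y)$ be the normalized ground state of $-\Delta_y+\eps^2|y|^2$. Fix $0\le\eta\in C_0^\infty((-\frac14,\frac14))$, $\eta\not\equiv0$, and put
\[
b(t,X):=\eta(t)\,\chi_0(|X|/\varrho_0)\,\phi_0(y)\phi_1(w).
\]
We use the slopes
\[
\gamma_1:=\kappa/8,\qquad\gamma_0=\gamma_0(z,a):=\mu(z)-ac_1\eps,\qquad z\in Z,\quad a\in\{\tfrac14,\tfrac34\}.
\]
They satisfy $0<\gamma_0<\mu(z)<\gamma_1$.

\begin{prop}\label{prop.L}
Let $\mathcal K\subset\{\re z\le17,\ \im z\ge4\kappa/5\}$ be compact. There are $\varrho_0,C_0>0$ such that the following hold for all compactly supported $g\in W^{2,2}$ of charge one.
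\begin{enumerate}[\upshape i)]
\item If $z\in\mathcal K$ and $\gamma=\gamma_1$, or if $z\in Z$ and $\gamma=\gamma_0$, then
\[
\|\e^{\gamma t}g\|\le C_0\|\e^{\gamma t}(L-z)g\| .
\]
\item If $z\in Z$ and $\Phi(t)=\min\{\gamma_0t,\gamma_1t\}$, then
\[
\|\e^{\Phi}g\|\le C_0\big(\|\e^{\Phi}(L-z)g\|+|\langle g,b\rangle|\big).
\]
\item If $z\in Z$ and $\Phi(t)=\max\{\gamma_0t,\gamma_1t\}$, then for every $c\in\C$,
\[
\|\e^{\Phi}g\|+|c|\le C_0\|\e^{\Phi}((L-z)g-cb)\| .
\]
\end{enumerate}
The same estimates hold if $\Phi$ and $b$ are both translated in $t$.
\end{prop}

\begin{proof}
Conjugate $L$ by $\e^{\I tJ}$, take the Fourier transform in $t$, and expand in Hermite functions of $y$. Then $L$ becomes the direct sum of the operators $A(k)+\nu$, where $\nu=0$ occurs once and $\nu\ge2\eps$ otherwise. The weight $\e^{\gamma t}$ corresponds to the line $\im k=\gamma$.

By Lemma~\ref{lem.disp}, $A(k)+\nu-z$ is invertible on the lines in i). Since $h\ge3|J|$, its real part tends to $+\infty$ as $|\re k|+\nu\to\infty$. By compactness, the inverses are uniformly bounded. So $L-z$ has a bounded inverse $R_\gamma$ in the norm $\|\e^{\gamma t}\cdot\|$, which proves i).

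Let $z\in Z$. The only pole between the lines $\im k=\gamma_0$ and $\im k=\gamma_1$ is $k(z)$, and it belongs to $\nu=0$. For compactly supported $f$, the residue theorem gives
\begin{equation}\label{eq.res}
R_{\gamma_0}f-R_{\gamma_1}f=\ell(f)E,
\end{equation}
where
\[
E:=\e^{\I k(z)t}\e^{-\I tJ}\phi_0\psi,\qquad \ell(f):=\I\int_\R\e^{-\I k(z)t}\langle\e^{\I tJ}f(t),\phi_0\widetilde\psi\rangle\,\rd t .
\]
Since $|k(z)-1|\le3$, we have $\int\eta(t)\e^{\pm\I(k(z)-1)t}\rd t\neq0$. By Lemma~\ref{lem.disp} ii), we can fix $\varrho_0$ so large that $\langle E,b\rangle\ne0$ and $\ell(b)\ne0$, uniformly on $Z$.

ii) Split $f:=(L-z)g$ into its parts $f_\pm$ on $\pm t>0$. By \eqref{eq.res},
\[
g=R_{\gamma_1}f=R_{\gamma_1}f_-+R_{\gamma_0}f_+-\ell(f_+)E .
\]
The first two terms are bounded by $C\|\e^\Phi f\|$ in the norm $\|\e^\Phi\cdot\|$, and $\e^\Phi E\in L^2$. The scalar product with $b$ bounds $\ell(f_+)$, and the claim follows.

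iii) Write $(L-z)g=f+cb$. Since $g=R_{\gamma_j}(f+cb)$ for $j=0,1$, we have $\ell(f)+c\,\ell(b)=0$. As $\e^{\mu(z)t-\Phi}\in L^2(\R)$, this gives $|c|\le C\|\e^\Phi f\|$. Now apply i) with both slopes.

For the last claim, note that $L$ commutes with the screw motions $(t,w_1)\mapsto(t+r,\e^{\I r}w_1)$, which translate $b$ up to a phase factor.
\end{proof}

\section{Construction of the potential}\label{sec.pot}

Let $d\ge6$ and $D:=d-4$. We treat both parts of Theorem~\ref{thm.main} together, setting $V(r):=r^\beta$ in case i) and $1/\beta:=0$ in case ii). Define
\begin{equation}\label{eq.par}
\begin{gathered}
q:=D\Big(\frac14+\frac1\beta\Big),\qquad \lm(t):=t^{1/q},\qquad \Theta:=200(20+\|v\|_\infty),\\
\kappa:=\min\Big\{\kappa_0,\frac{\omega}{2\Theta}\Big\},\qquad\theta:=\Theta\kappa .
\end{gathered}
\end{equation}
Then $q\ge p/6$, $q\ge D/4$ and $\theta<1$. Also $\kappa/\omega$ has an absolute positive lower bound. So $q\kappa$ is as large as we wish if $C_*$ is large; in particular we may assume $q\ge1$.

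\begin{lemma}\label{lem.tube}
Let $\varrho>0$. There are $t_0>0$ and a diffeomorphism $(t,X)\mapsto x$ of $\{t>t_0,\ |X|<4\varrho\}$ onto an open set $\mathcal T\subset\R^D\times\C^2=\R^d$ such that
\begin{enumerate}[\upshape i)]
\item it commutes with the rotations $w\mapsto\e^{\I\alpha}w$;
\item the Euclidean metric is $\lm(t)^{-1}(\rd t^2+\rd X^2+o(1))$, where the coefficients of the remainder and their first derivatives tend to zero uniformly as $t\to\infty$;
\item $\lm(t)\ge V(|x|)$ on $\mathcal T$, and $|x|\to\infty$ as $t\to\infty$; in case {\rm i)}, $t$ is bounded by a polynomial in $|x|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\delta_n:=2^{-n/4}$. We use side lengths $l_n$ and put $a_n:=2\sum_{j<n}l_j$. In case i), take $l_n:=2^{n/\beta}$. In case ii), take $l_n:=n^{-2}$, except on an infinite set of indices where $l_n:=1$. Choose this set so sparse that $V(a_{n+1}+D+2)\le2^n$ for large $n$.

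For large $n$, consider the lattice of mesh $\delta_n$ in the cube $(a_n,0,\dots,0)+[0,l_n]^D$. Starting at the corner on the first axis, run through all lattice points of the layer $x_1=a_n$ along a simple lattice path. Step to the next layer and run through the same path backwards, and so on. Stop after the largest possible even number of layers. The path is then back on the first axis, and we follow the axis to the next cube. This is the $n$-th piece of a simple curve. Its length is at least
\[
c\,\delta_n(l_n/\delta_n)^D\ge c\,n^{-2D}2^{n(q-1/4)} .
\]
Round off all corners with a fixed profile, scaled by $\delta_n$, and parametrize the result $\Gamma$ by arc length $s\ge0$. On the $n$-th piece, $|\Gamma^{(j)}|\le C_j\delta_n^{1-j}$ for $j\ge1$, and the normal tube of radius $c\delta_n$ is embedded.

Put $s(t):=\int_0^t\lm(r)^{-1/2}\rd r\le2\lm(t)^{q-1/2}$. Let $N_1,\dots,N_{D-1}$ be a parallel orthonormal normal frame along $\Gamma$, and set
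\[
x:=\Big(\Gamma(s(t))+\lm(t)^{-1/2}\sum_jy_jN_j(s(t)),\ \lm(t)^{-1/2}w\Big).
\]
On the $n$-th piece, $s$ exceeds the length of the preceding piece. Hence $2^{-n}\lm(t)\to\infty$, and so $\delta_n\lm(t)^{1/2}\to\infty$. Thus the map is an embedding for large $t_0$. The remainder in ii) and its derivatives are $O(\delta_n^{-1}\lm^{-1/2}+t^{-1})$. Claim iii) follows from $V(|x|)\le C2^n$ on the $n$-th piece and from $a_n\to\infty$. In case i), both $s$ and $|x|$ are bounded above and below by positive powers of $2^n$.
\end{proof}

The radius $\varrho$ will be fixed in Lemma~\ref{lem.est}, subject to $\varrho\ge\max\{6\varrho_0,\,4\sqrt\Theta/\eps\}$. After that, we choose $t_1>t_0+2$ large. Let $\chi$ be a smooth function of $t$ and $|X|$ with values in $[0,1]$, extended by zero to $\R^d$, such that
\[
\chi=1\ \text{ if } t\ge t_1,\ |X|\le\varrho,\qquad \chi=0\ \text{ if } t\le t_1-1\text{ or }|X|\ge2\varrho .
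\]
Choose a smooth radial real function $P$ with $P\ge1+|x|+V(|x|)$ on $\R^d$ and $P\ge t^3\lm(t)$ on $\mathcal T$. In case i), take $P$ polynomially bounded. The potential is
\begin{equation}\label{eq.Q}
Q:=\chi\,\lm(t)\big(1+\I\theta+U(t,X)\big)+(1-\chi)P .
\end{equation}
It is smooth, real outside $\mathcal T$, and invariant under the rotations of $\C^2$. On $\mathcal T$,
\begin{equation}\label{eq.Qb}
\re Q\ge\lm(t),\qquad 0\le\im Q\le(\theta+\kappa\|v\|_\infty)\lm(t)\le2\theta\lm(t).
\end{equation}
Since $2\theta\le\omega$, the potential satisfies Assumption~\ref{ass.Q} and the growth bounds of Theorem~\ref{thm.main}.

\section{Holomorphic pseudomodes}\label{sec.pm}

We copy the function $b$ into $\mathcal T$ by setting $b_r(x):=\lm(r)^{d/4}b(t-r,X)$. Then $\|b_r\|\to\|b\|$ as $r\to\infty$. Put
\[
z_*:=17+\nu_0+\I\theta+\kappa\zeta_*,\qquad K_n:=\kappa\,\e^n .
\]

\begin{prop}\label{prop.pm}
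For every $m\ge1$ there is a constant $C(m)$, depending only on $m$, with the following property. Let $q\kappa\ge C(m)$, and let $\varrho$ and then $t_1$ be sufficiently large. Then for all large $n$ there are holomorphic $L^2$-valued functions $u_n(\sigma)\in\dom(T)$, defined for $|\sigma-n|<20$, such that
\begin{gather}
\langle u_n,b_{\e^n}\rangle=1,\qquad\|u_n\|\le\e^{K_n},\qquad\|(T-z_*\e^{\sigma/q})u_n\|\le\e^{-mK_n},\label{eq.pm1}\\
\|u_n-\langle u_n,b_{\e^{n+1}}\rangle u_{n+1}\|\le\e^{-mK_n},\label{eq.pm2}
\end{gather}
the latter wherever both functions are defined.
\end{prop}

The proof uses one weighted estimate, for which we need some notation. Let
\[
B:=\frac{4(m+2)\kappa}{c_1\eps}\ge12 .
\]
We have $\kappa/\eps\le\max\{1,4q\kappa\}$. So we can choose $C(m)$ such that $q\kappa\ge C(m)$ implies
\begin{equation}\label{eq.large}
40\,(20+\log4B)\le\delta\,q\kappa .
\end{equation}
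For large $\tau$, put
\[
\Lambda:=\lm(\tau),\qquad\tau_1:=1.01^{-q}\tau,\qquad Z_\tau:=\{\Lambda z_*\e^{\sigma/q}:|\sigma|\le20\}.
\]
For $z\in Z_\tau$, the local spectral parameter is
\[
\hat z(t):=z/\lm(t)-1-\nu_0-\I\theta .
\]
Since $|z_*|\le19$, \eqref{eq.large} gives
\begin{equation}\label{eq.zloc}
\hat z(t)\in Z\ \text{ and }\ \lm(t)\le2\Lambda\qquad\text{for }\tau/2\le t\le4B\tau .
\end{equation}
In particular, $\re z\le18\Lambda$ and $\im z\ge(\theta+4\kappa/5)\Lambda$. For $\tau_1-2\varrho\le t\le\tau$ and large $\tau$, we have $1\le\Lambda/\lm(t)\le1.02$. Hence $\re\hat z(t)\le17$ and $\im\hat z(t)\ge4\kappa/5$ for these $t$.

We close the waveguide beyond $t=2B\tau$. Fix a smooth non-decreasing function $F$ with $F=0$ on $(-\infty,2]$ and $F=4\Theta$ on $[3,\infty)$. Let $T_\tau$ be the operator with the potential
\[
Q_\tau:=Q+\chi\,\lm(t)F\big(t/(B\tau)\big).
\]
It has compact resolvent and the same form domain as $T$. On $[\tau_1-2\varrho,3B\tau+2\varrho]$, the values $\hat z(t)-F(t/(B\tau))$ lie in a compact set $\mathcal K$ as in Proposition~\ref{prop.L}, and $\mathcal K$ does not depend on $\varrho$ or $\tau$. This set determines $\varrho_0$ and $C_0$.

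Given $z\in Z_\tau$, $a\in\{\frac14,\frac34\}$ and a cut-off level $t_2\ge4B\tau$, let $\Phi$ be the Lipschitz function that vanishes for $t\le t_1$ and satisfies
\[
\Phi'(t)=\begin{cases}\gamma_0(\hat z(t),a),&\tau<t<B\tau,\\ \gamma_1,& t_1<t<\tau\ \text{ or }\ B\tau<t<t_2,\\ 0,&t>t_2.\end{cases}
\]
Put $\Psi:=\Phi(t)\chi_0(|X|/\varrho)$ on $\mathcal T$ and $\Psi:=0$ elsewhere. Then $\Psi\ge0$ is bounded and $\Phi(t)\le\kappa t/8$. For large $t_1$ we have
\begin{equation}\label{eq.grad}
|\nabla\Psi|^2\le\kappa^2\re Q/16\quad\text{on }\R^d .
\end{equation}
Indeed, $|\nabla\Psi|^2\le\kappa^2\lm/16$ for $|X|\le2\varrho$. For $|X|\ge2\varrho$, we have $|\nabla\Psi|^2\le C\kappa^2t^2\lm$ and $Q=P\ge t^3\lm$.

\begin{lemma}\label{lem.est}
If $\varrho$ and then $t_1$ are sufficiently large, there is $C>0$ with the following property. For all large $\tau$, all $z,a,t_2$ as above, all $g\in\dom(T_\tau)$ of charge one and all $c\in\C$,
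\begin{equation}\label{eq.est}
\|\e^\Psi g\|+\e^{\Phi(B\tau)}|c|\le C\big(\Lambda^{-1}\|\e^\Psi f\|+\e^{\Phi(\tau)}|\langle g,b_\tau\rangle|\big),
\end{equation}
where $f:=(T_\tau-z)g-c\Lambda b_{B\tau}$.
\end{lemma}

\begin{proof}
Constants $C$ in this proof do not depend on $\varrho$, $\tau$, $z$ or $t_2$.

\emph{Step 1: an identity.} Put $G:=\e^\Psi g$. By \eqref{eq.grad}, $\e^{2\Psi}g$ belongs to the form domain, and
\begin{equation}\label{eq.id}
\langle\e^\Psi(T_\tau-z)g,G\rangle=\|\nabla G\|^2+\int\big(Q_\tau-z-|\nabla\Psi|^2\big)|G|^2+2\I\im\int\overline G\,\nabla\Psi\cdot\nabla G .
\end{equation}
Its real part gives
\begin{equation}\label{eq.H1}
\|\nabla G\|^2\le18\Lambda\|G\|^2+\|\e^\Psi(T_\tau-z)g\|\,\|G\| .
\end{equation}

\emph{Step 2: outside the active part.} Suppose that $g$ vanishes on
\[
\mathcal C:=\{\tau_1\le t\le3B\tau,\ |X|\le\varrho/2\}.
\]
Take $\kappa$ times the real part of \eqref{eq.id} and subtract its imaginary part. We use $2|\nabla\Psi||\nabla G||G|\le\kappa|\nabla G|^2+\kappa^{-1}|\nabla\Psi|^2|G|^2$ and \eqref{eq.grad}. The result is at least
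\[
\int\Big(\frac\kappa2\re Q_\tau-\im Q+\im z-18\kappa\Lambda\Big)|G|^2 .
\]
We claim that the bracket is at least $2\kappa\Lambda$ outside $\mathcal C$.
\begin{itemize}
\item Outside $\mathcal T$, we have $\im Q=0$ and $\im z\ge\theta\Lambda\ge20\kappa\Lambda$.
\item For $t\le\tau_1$, we have $\lm\le\Lambda/1.01$. So $\im z-\im Q\ge20\kappa\Lambda$ by \eqref{eq.Qb} and the choice of $\Theta$.
\item At the remaining points, $t\ge3B\tau$ or $|X|\ge\varrho/2$. There $\re Q_\tau\ge4\Theta\lm$, so $\frac\kappa2\re Q_\tau\ge\im Q$, and again $\im z\ge20\kappa\Lambda$.
\end{itemize}
Hence $\|\e^\Psi g\|\le C\Lambda^{-1}\|\e^\Psi(T_\tau-z)g\|$ for such $g$.

\emph{Step 3: inside the active part.} Suppose that $g$ is supported in a box
\[
\{|t-r|\le4\varrho,\ |X|\le\varrho\},\qquad \tau_1-2\varrho\le r\le3B\tau+2\varrho .
\]
By Lemma~\ref{lem.tube} and \eqref{eq.Q}, on this box
\[
\lm(r)^{-1}(T_\tau-z)=L-\hat z(r)+F\big(r/(B\tau)\big)+\mathcal E .
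\]
Here $\mathcal E$ is a second order operator whose coefficients tend to zero uniformly as $\tau\to\infty$, for fixed $\varrho$. The volume element is $\lm(r)^{-d/2}(1+o(1))\,\rd t\,\rd X$. Up to a constant and an error $o(1)$, the function $\Phi$ is linear on each interval in the box that avoids $\tau$ and $B\tau$. In the same sense, it is the translated weight of Proposition~\ref{prop.L} ii) if $r=\tau$, and that of iii) if $r=B\tau$.

The interior elliptic estimate for $L$ allows us to absorb $\mathcal Eg$ for large $\tau$. So the estimates of Proposition~\ref{prop.L} hold on the box with $\Lambda^{-1}(T_\tau-z)$, the weight $\e^{\Psi-\Phi(r)}$ and the function $b_r$, and with a constant independent of $\varrho$.

\emph{Step 4: summation.} Choose smooth $\vartheta_j(t)\ge0$ with $\sum_j\vartheta_j\le1$ on $\R$ and $\sum_j\vartheta_j=1$ on $[\tau_1,3B\tau]$. Their supports are intervals of length at most $4\varrho$ in $[\tau_1-2\varrho,3B\tau+2\varrho]$, and at most two overlap at any point. We also require $|\vartheta_j'|+|\vartheta_j''|\le C/\varrho$, and that one $\vartheta_j$ equals $1$ on $[\tau-1,\tau+1]$ and another on $[B\tau-1,B\tau+1]$. Put
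\[
\widetilde\chi_j:=\vartheta_j(t)\chi_0(4|X|/\varrho),\qquad\widetilde\chi_\infty:=1-\sum_j\widetilde\chi_j .
\]
For general $g$, apply Step~2 to $\widetilde\chi_\infty g$ and Step~3 to each $\widetilde\chi_jg$. Let $\mathcal X$ be the left-hand side of \eqref{eq.est} and $\mathcal Y$ the bracket on its right-hand side. Summing the squares, with $j=\infty$ included, we obtain
\[
\mathcal X^2\le C\mathcal Y^2+C\Lambda^{-2}\sum_j\|\e^\Psi[\Delta,\widetilde\chi_j]g\|^2 .
\]
On the supports of the commutators,
\[
|\nabla\widetilde\chi_j|\le C\Lambda^{1/2}/\varrho,\qquad|\Delta\widetilde\chi_j|\le C\Lambda/\varrho,\qquad|\nabla\Psi|\le\Lambda^{1/2}.
\]
By \eqref{eq.H1}, the last term is therefore at most
\[
C\varrho^{-2}\big(\Lambda^{-1}\|\nabla G\|^2+\|G\|^2\big)\le C\varrho^{-2}(\mathcal X^2+\mathcal Y^2).
\]
Fixing $\varrho$ sufficiently large proves \eqref{eq.est}.
\end{proof}

\begin{proof}[Proof of Proposition~{\rm\ref{prop.pm}}]
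For $z\in Z_\tau$, consider the map
\[
(g,c)\mapsto\big((T_\tau-z)g-c\Lambda b_{B\tau},\ \langle g,b_\tau\rangle\big).
\]
It is Fredholm of index zero because $T_\tau$ has compact resolvent, and it is injective by Lemma~\ref{lem.est}. So there is a unique pair $(g_\tau,c_\tau)$, holomorphic in $z$, with
\[
(T_\tau-z)g_\tau=c_\tau\Lambda b_{B\tau},\qquad\langle g_\tau,b_\tau\rangle=1 .
\]
We put $u_n(\sigma):=g_\tau(z_*\e^{\sigma/q})$ with $\tau=\e^n$, so that $K_n=\kappa\tau$.

Apply \eqref{eq.est} with $a=1/4$ and let $t_2\to\infty$. Denote the limiting weights by $\Phi_+$ and $\Psi_+$. Then
\begin{equation}\label{eq.dec}
\|\e^{\Psi_+}g_\tau\|+\e^{\Phi_+(B\tau)}|c_\tau|\le C\e^{\kappa\tau/8},
\end{equation}
and hence $\|g_\tau\|\le\e^{\kappa\tau}$ for large $\tau$. Next,
\[
(-\Delta+Q-z)g_\tau=c_\tau\Lambda b_{B\tau}+(Q-Q_\tau)g_\tau .
\]
The function $Q-Q_\tau$ is bounded by $4\Theta t$ and supported in $\{t\ge2B\tau,\ |X|\le2\varrho\}$, where $\Psi_+=\Phi_+$. Moreover, $\Phi_+$ has slope $\gamma_1$ beyond $B\tau$, and
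\[
\Phi_+(B\tau)\ge\tfrac34c_1\kappa(B-1)\tau\ge(m+2)\kappa\tau .
\]
Thus \eqref{eq.dec} gives $g_\tau\in\dom(T)$ and the last estimate in \eqref{eq.pm1}.

Now let $z\in Z_\tau\cap Z_{\e\tau}$. Let $\Phi_-,\Psi_-$ be the weights for $\e\tau$ in place of $\tau$, with $a=3/4$ and $t_2=4\e B\tau$. They agree with $\Phi_+,\Psi_+$ for $t\le\tau$. On $(\e\tau,B\tau)$ we have $\Phi_-'-\Phi_+'=-c_1\eps/2$. Hence
\[
(\Phi_--\Phi_+)(B\tau)\le\frac\kappa8(\e-1)\tau-\frac{c_1\eps}2(B-\e)\tau\le-(m+1)\kappa\tau .
\]
For $t>B\tau$ this difference is non-increasing, and for $t>4\e B\tau$ it has slope $-\gamma_1$. We have
\[
(T_{\e\tau}-z)g_\tau=c_\tau\Lambda b_{B\tau}+(Q_{\e\tau}-Q_\tau)g_\tau .
\]
So \eqref{eq.dec} shows, as before, that $g_\tau\in\dom(T_{\e\tau})$ and
\[
\|\e^{\Psi_-}(T_{\e\tau}-z)g_\tau\|\le C\tau\,\e^{-(m+7/8)\kappa\tau}.
\]
Finally, let $r:=\langle g_\tau,b_{\e\tau}\rangle$ and apply Lemma~\ref{lem.est} for $T_{\e\tau}$ to $g:=g_\tau-rg_{\e\tau}$ and $c:=-rc_{\e\tau}$. Since $\langle g,b_{\e\tau}\rangle=0$ and $\Psi_-\ge0$, this yields \eqref{eq.pm2}.
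\end{proof}

\section{Incompleteness of the root functions}\label{sec.inc}

By \eqref{eq.pm2}, consecutive pseudomodes are almost proportional. After rescaling, they almost form one holomorphic function on a half-strip, which is small on the boundary and unbounded inside.

\begin{lemma}\label{lem.glue}
There is an absolute constant $m$ such that the existence of functions $u_n$ satisfying \eqref{eq.pm1} and \eqref{eq.pm2} for all large $n$ implies that the root functions of $T^*$ are not complete.
\end{lemma}

\begin{proof}
All indices below satisfy $n\ge n_0$, with $n_0$ large. On the disc $|\sigma-n|<19$, put $r_n:=\langle u_n,b_{\e^{n+1}}\rangle$. Then $|r_n|\le C\e^{K_n}$. By \eqref{eq.pm2},
\[
r_n\langle u_{n+1},b_{\e^n}\rangle=1+o(1),
\]
so $|r_n|\ge C^{-1}\e^{-K_{n+1}}$. Thus $r_n=\e^{f_n}$ with $f_n$ holomorphic and $|\re f_n|\le3K_n$. Normalize $f_n$ by $|\im f_n(n)|\le\pi$. The Borel--Carath\'eodory inequality gives $|f_n|\le C_1K_n$ for $|\sigma-n|\le10$, with $C_1$ absolute.

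For $|\im\sigma|\le4$ and $\re\sigma\notin\mathbb Z$, put
\[
H(\sigma):=-\frac1{2\pi\I}\sum_{n\ge n_0}\int_{n-5\I}^{n+5\I}f_n(s)\,\frac{\e^{-(s-\sigma)^2}}{s-\sigma}\,\rd s .
\]
The Gaussian factor makes the series converge. Let
\[
\mathcal R_n:=\{n-1\le\re\sigma\le n,\ |\im\sigma|\le\pi\}.
\]
Deform the two adjacent paths of integration away from $\mathcal R_n$, keeping their endpoints. This shows that $H$ extends from the interior of $\mathcal R_n$ to a function $H_n$ holomorphic near $\mathcal R_n$. Since $\sum_j\e^{j-j^2/2}<\infty$, we have $|H_n|\le C_2K_n$ on $\mathcal R_n$, with $C_2$ absolute. By the residue theorem, $H_{n+1}-H_n=f_n$ on the common side of $\mathcal R_n$ and $\mathcal R_{n+1}$.

Now set
\[
C_3:=\e\,(C_2+2),\qquad m:=C_2+C_3+1,\qquad W_n:=\exp\big(C_3\kappa\,\e^\sigma+H_n\big)u_n .
\]
Note that $\e^\sigma<0$ on the horizontal sides of $\mathcal R_n$. From \eqref{eq.pm1} and \eqref{eq.pm2} we obtain
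\begin{equation}\label{eq.W}
\begin{aligned}
\|W_n\|&\le\e^{-K_n}&&\text{on the horizontal sides of }\mathcal R_n,\\
\|W_n-W_{n+1}\|&\le\e^{-K_n}&&\text{on }\mathcal R_n\cap\mathcal R_{n+1},\\
\|(T-z_*\e^{\sigma/q})W_n\|&\le\e^{-K_n}&&\text{on }\mathcal R_n .
\end{aligned}
\end{equation}
On the other hand, $\langle u_j,b_{\e^j}\rangle=1$ gives $\|W_j(\sigma_j)\|\to\infty$ at the centres $\sigma_j:=j-\frac12$.

For $N\ge j\ge n_0$, Cauchy's formula gives
\[
W_j(\sigma_j)=\frac1{2\pi\I}\sum_{n=n_0}^N\oint_{\partial\mathcal R_n}\frac{W_n(s)}{s-\sigma_j}\,\rd s
=I_{j,N}+\frac1{2\pi\I}\int_{N-\I\pi}^{N+\I\pi}\frac{W_N(s)}{s-\sigma_j}\,\rd s .
\]
Here $I_{j,N}$ collects the left side of $\mathcal R_{n_0}$, the horizontal sides and the common sides. By \eqref{eq.W}, $I_{j,N}$ converges to some $I_j$ as $N\to\infty$, and $\sup_j\|I_j\|<\infty$.

Let $\psi$ be a root function of $T^*$. It lies in a finite-dimensional invariant subspace, so $\psi=(T^*-\overline z)\psi_z$ with $\psi_z$ bounded for large $|z|$. By the last line of \eqref{eq.W}, $\langle W_N(s),\psi\rangle\to0$ uniformly on $\mathcal R_N$ as $N\to\infty$. Hence $W_j(\sigma_j)-I_j$ is orthogonal to all root functions of $T^*$. It is non-zero for large $j$.
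\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{thm.main}}]
Let $d\ge6$, and let $m$ be the constant of Lemma~\ref{lem.glue}. By the remarks after \eqref{eq.par}, a sufficiently large absolute constant $C_*$ ensures $q\kappa\ge C(m)$. The potential \eqref{eq.Q} has the required bounds. By Proposition~\ref{prop.pm} and Lemma~\ref{lem.glue}, the root functions of $T^*$, and hence those of $T$, are not complete.

Let $d\le5$, and take $C_*\ge25\pi/4$. Then case ii) does not occur. In case i), $C_*\le\omega p\le5\pi/4+5\omega/\beta$ gives $\pi\beta\le\omega$, and Lemma~\ref{lem.low} applies.
\end{proof}

\begin{rem}
Theorem~\ref{thm.main} determines the critical angle only up to an absolute factor. The constant $C_*$ from the proof is large, and we do not know whether every constant greater than $\pi$ would do. For $d\ge6$, the walls $P$ in \eqref{eq.Q} grow faster than $|x|^\beta$. They are used in \eqref{eq.grad} to separate neighbouring folds of the waveguide, so the proof does not give the two-sided bound $|Q|\asymp\langle x\rangle^\beta$.
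\end{rem}

\end{document}
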